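\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\calP}{\mathcal P}
\newcommand{\calM}{\mathcal M}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calN}{\mathcal N}
\newcommand{\calT}{\mathcal T}
\newcommand{\calW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\To}{\Rightarrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\title{Fluctuations of a Finite State Many Player Game\\ with Lipschitz Data}
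\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fluctuations of the equilibrium empirical measure in a symmetric
$n$-player game with finitely many states. The known central limit theorem
requires a smooth solution of the master equation and transition rates bounded
away from zero. We assume only that the data and the solution are Lipschitz, and
prove that the Gaussian limit holds for almost every initial distribution. If the
game is monotone or the noise is nondegenerate, we identify all the limit points
for every initial distribution. They are diffusions determined by a second order
master equation, and need not be Gaussian. Examples show that the Gaussian theorem
cannot be extended to all initial distributions, nor to any modulus of continuity
weaker than Lipschitz.

\medskip\noindent{\bf Keywords:} mean field games, master equation, central limit
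theorem, non-Gaussian fluctuations, nonsmooth data.
\end{abstract}

\noindent{\bf AMS Classification:} 91A16, 91A15, 60F17, 60J27.

\section{Introduction}

We study a symmetric game in which $n$ players move in continuous time among $d$
states. Each player controls its jump rates and pays a cost that depends on the
empirical distribution of the others. We compare the empirical measure $\mu^n$ of
the Markov Nash equilibrium with the flow $\mu$ of the mean field game (MFG).
Bayraktar and Cohen \cite{BC} proved that $\psi^n=\sqrt n(\mu^n-\mu)$ converges to
a Gaussian diffusion when the optimal feedback and the solution $U$ of the master
equation are smooth. We determine what happens when they are only Lipschitz.

MFGs originate in the work of Lasry and Lions \cite{LL} and of Huang, Malham\'e,
and Caines \cite{HMC}. For diffusion games, Cardaliaguet, Delarue, Lasry, and Lions
\cite{CDLL} deduced the convergence of equilibria from a smooth solution of the
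master equation, and Delarue, Lacker, and Ramanan \cite{DLR} obtained a central
limit theorem in the same way. Lacker \cite{La} and Mou and Zhang \cite{MZ} proved
convergence under weaker regularity assumptions, without identifying the
fluctuations. Lipschitz solutions of master equations were studied by Bertucci,
Lasry, and Lions \cite{BLL}.

The finite state model is due to Gomes, Mohr, and Souza \cite{GMS}, who proved
convergence on short horizons. The central limit theorem, on any horizon, was
obtained in \cite{BC} and independently by Cecchin and Pelino \cite{CP}. Both papers
need a classical solution $U$ with Lipschitz gradient, a differentiable feedback,
and rates bounded away from zero. This excludes costs with kinks, and also the basic
model with quadratic cost and nonnegative rates. The closest precedent for our
non-Gaussian limits is the work of Mandelbaum, Massey, and Reiman \cite{MMR} on
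uncontrolled networks with nonsmooth rates, where the limiting drift is a one-sided
derivative of the fluid drift.

There are three main results. In the first two, the data and $U$ are Lipschitz and
the rates may vanish. Theorem \ref{thm:ae} shows that the Gaussian limit of
\cite{BC} holds for \emph{almost every} initial distribution. Theorem \ref{thm:all}
describes all the limit points of $\psi^n$ for \emph{every} initial distribution,
provided that the game is monotone or the noise is nondegenerate. For piecewise
$C^1$ data it gives convergence of the whole sequence. Both theorems apply to all
games with a strongly convex control cost and Lipschitz monotone couplings (Theorem
\ref{thm:suff}). Theorem \ref{thm:sharp} shows that the first result is sharp, even
among monotone games with two states. Convergence can fail on any prescribed compact
null set. For any modulus of continuity weaker than Lipschitz it can fail on a set
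of positive measure, and for H\"older costs it can fail everywhere.

The proofs in \cite{BC,CP,DLR} replace the equilibrium feedback by the feedback
computed from $U$. For Lipschitz data this can change the limit (Example
\ref{ex:burgers}). The difference between the $n$-player value $V^n$ and $U$ can
then be of order $n^{-1/2}$, the order of the fluctuations themselves. We therefore
compute $V^n$ up to $o(n^{-1/2})$ at distance $O(n^{-1/2})$ from $\mu$. The tool is
a stability estimate for the $n$-player system in a supremum norm with weight
$1+n|\eta-\mu(t)|^2$. It needs no lower bound on the rates and no gradient bound on
$V^n$. At this scale the noise of the players produces a second order term in the
equation for the value. We combine the estimate with smoothing, as used for
uncontrolled chains in \cite[Section 2.5]{KM}, and with perturbed test functions in
the sense of Evans \cite{Ev}.

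Section \ref{sec:game} contains the model and the limit theorems, Section
\ref{sec:suff} the sufficient conditions, and Section \ref{sec:sharp} the examples.
An existence lemma is proved in the appendix.

\subsection{Notation}

Let $[d]=\{1,\dots,d\}$, let $(e_x)$ be the standard basis of $\R^d$, and put
$e_{yz}=e_z-e_y$ and $\Delta_xu=(u_z-u_x)_{z\in[d]}$. The simplex of probability
vectors is $\calP$, and
\[
\calP^n=\{\eta\in\calP:n\eta\in\mathbb Z^d\},\qquad
\calM=\Big\{\xi\in\R^d:\sum_x\xi_x=0\Big\}.
\]
Sums $\sum_{y,z}$ run over $y\ne z$, and terms with a factor $\eta_y=0$ are omitted.
Space derivatives $D$ are taken along $\calM$. At a boundary point,
differentiability refers to increments within $\calP$. Null subsets of $\calP$ are
those of $(d-1)$-dimensional Lebesgue measure zero. Lipschitz bounds in space are
always uniform in time. Constants $C$ may change from line to line and do not depend
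on $n$, on the point considered, or on the smoothing parameter $\eps$. Convergence
in law, in the Skorokhod space for processes, is denoted by $\To$.

\section{The $n$-player game and the MFG}\label{sec:game}

\subsection{The stochastic model and the HJB equation}\label{sec:model}

Fix $T>0$ and $n\ge2$. A player at state $x$ chooses rates $a=(a_z)_{z\ne x}$ from
a set $A_x\subset[0,\infty)^{d-1}$. It pays a running cost $f(t,x,\eta,a)$ and a
terminal cost $g_x(\eta)$, where $\eta$ is the empirical distribution of the other
players. The Hamiltonian is
\[
H(t,x,\eta,p)=\inf_{a\in A_x}\{f(t,x,\eta,a)+a\cdot p\},\qquad
a\cdot p=\sum_{z\ne x}a_zp_z .
\]

\begin{assumption}\label{as:data}
The infimum is attained at a unique point $a^*(t,x,\eta,p)$. The functions $a^*$ and
$H$ are continuous, and are Lipschitz in $(\eta,p)$ on bounded sets. The function
$g=(g_x)_x$ is Lipschitz.
\end{assumption}

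For $\eta\in\calP$ and $u\in\R^d$ set
\[
\la_{yz}(t,\eta,u)=\eta_ya^*_z(t,y,\eta,\Delta_yu),\qquad
b=\sum_{y,z}\la_{yz}e_{yz},\qquad h_x(t,\eta,u)=H(t,x,\eta,\Delta_xu).
\]
Write $\eta^{yz}=\eta+e_{yz}/(n-1)$. The equilibrium value
$V^n:[0,T]\times\calP^{n-1}\to\R^d$ solves
\begin{equation}\tag{HJB}\label{HJB}
\partial_tV^n_x+\calL^{n,x}_tV^n_x+h_x(t,\eta,V^n)=0,\qquad V^n(T,\cdot)=g,
\end{equation}
where
\begin{align*}
\calL^{n,x}_t\phi(\eta)&=(n-1)\sum_{y,z}\la^{n,x}_{yz}(t,\eta)
 [\phi(\eta^{yz})-\phi(\eta)],\\
\la^{n,x}_{yz}(t,\eta)&=\eta_ya^*_z\big(t,y,\eta^{yx},\Delta_yV^n(t,\eta^{yx})\big).
\end{align*}
This is a finite system of ordinary differential equations, locally Lipschitz in the
unknown. At a maximum of $V^n_x(t,\eta)$ over $(x,\eta)$ we have
$\calL^{n,x}_tV^n_x\le0$. We also have $h_x\le H(t,x,\eta,0)$ there, because $H$ is
nondecreasing in $p$. The reverse inequalities hold at a minimum. Hence there is a
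unique solution on $[0,T]$, and
\[
|V^n_x|\le M_0:=\max|g_x(\eta)|+T\max|H(t,x,\eta,0)|.
\]
In the Markov Nash equilibrium, a player at $x$ who observes $\eta$ uses the rates
$a^*(t,x,\eta,\Delta_xV^n(t,\eta))$; see \cite{GMS} or \cite[Proposition 1]{CP}.
Thus the empirical measure $\mu^n$ of all the players is the Markov chain on
$\calP^n$ that jumps by $e_{yz}/n$ at rate $n\la^n_{yz}(t,\mu^n(t))$, where
\[
\la^n_{yz}(t,\eta)=\eta_ya^*_z\big(t,y,\eta^{\sharp y},
\Delta_yV^n(t,\eta^{\sharp y})\big),\qquad \eta^{\sharp y}=\frac{n\eta-e_y}{n-1}.
\]
Since $a^*$ is Lipschitz,
\begin{equation}\label{eq:rates}
\la^{n,x}_{yz}=\la_{yz}\big(t,\eta,V^n(t,\eta^{yx})\big)+O(1/n),\qquad
\la^n_{yz}=\la_{yz}\big(t,\eta,V^n(t,\eta^{\sharp y})\big)+O(1/n).
\end{equation}

\subsection{The master equation and the MFG}

The master equation is
\begin{equation}\tag{ME}\label{ME}
\partial_tU+DU\,b(t,\eta,U)+h(t,\eta,U)=0,\qquad U(T,\cdot)=g .
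\end{equation}

\begin{assumption}\label{as:U}
There is a Lipschitz function $U:[0,T]\times\calP\to\R^d$ with $U(T,\cdot)=g$ that
satisfies \eqref{ME} almost everywhere.
\end{assumption}

Assumptions \ref{as:data} and \ref{as:U} hold throughout Section \ref{sec:game}.
Fix $M>\max(M_0,\max|U_x|)$. In $\la,b,h$ we truncate the coordinates of $u$ at
$\pm M$. We extend $\la,b,h,g$ to the hyperplane $\sum_x\eta_x=1$ by replacing
$\eta$ with $\eta^+/\sum_x\eta_x^+$. This affects neither \eqref{HJB} nor
\eqref{ME}. The four functions are now bounded and globally Lipschitz in space, and
\begin{equation}\label{eq:inward}
b_x(t,\eta,u)\ge0\quad\text{whenever }\eta_x\le0 .
\end{equation}
Put $\beta(t,\eta)=b(t,\eta,U(t,\eta))$. Given $\mu_0\in\calP$, define
\[
\dot\mu=\beta(t,\mu),\quad\mu(0)=\mu_0,\qquad u(t)=U(t,\mu(t)),\qquad
\Gamma(t)=\sum_{y,z}\la_{yz}(t,\mu(t),u(t))\,e_{yz}e_{yz}^\top,
\]
and let $\Sigma=\Gamma^{1/2}$.

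Let $\kappa$ be a smooth probability density with compact support in the relative
interior of $\calP$. For $0<\eps\le1/2$ put
$U^\eps(t,\eta)=\int U(t,(1-\eps)\eta+\eps\zeta)\kappa(\zeta)\,d\zeta$.

\begin{lemma}\label{lem:smooth}
We have $|U^\eps-U|\le C\eps$ and $|DU^\eps|\le C$. For almost every $t$, every
$\eta\in\calP$, and every affine map $\ell$,
\begin{gather}
|\partial_tU^\eps+DU^\eps\,b(t,\eta,U^\eps)+h(t,\eta,U^\eps)|\le C\eps,
\label{eq:approxME}\\
|D^2U^\eps(t,\eta)|\le C\eps^{-2}
\sup\{|U(t,\eta')-\ell(\eta')|:\eta'\in\calP,\ |\eta'-\eta|\le2\eps\}.
\label{eq:D2}
\end{gather}
\end{lemma}

\begin{proof}
The point $\eta'=(1-\eps)\eta+\eps\zeta$ is within $2\eps$ of $\eta$, and
$DU^\eps=(1-\eps)\int DU(t,\eta')\kappa\,d\zeta$. This gives the first two bounds.
Average \eqref{ME} at $(t,\eta')$ against $\kappa$. Replacing $(\eta',U(t,\eta'))$ by
$(\eta,U^\eps(t,\eta))$ in $b$ and $h$ costs $O(\eps)$, which gives
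\eqref{eq:approxME}. For \eqref{eq:D2}, note that the smoothing of $\ell$ is affine.
Subtract it, take $\eta'$ as the variable of integration, and differentiate the
kernel twice.
\end{proof}

Integrating \eqref{eq:approxME} along $\mu$ and letting $\eps\to0$, we see that
$(\mu,u)$ solves the MFG system
\begin{equation}\label{eq:MFG}
\dot\mu=b(t,\mu,u),\quad-\dot u=h(t,\mu,u),\qquad\mu(0)=\mu_0,\quad u(T)=g(\mu(T)).
\end{equation}

\subsection{Convergence of the value functions}

For $\phi:[t_0,T]\times\calP^{n-1}\to\R^d$ absolutely continuous in $t$, define the
residual
\[
R^n\phi=\partial_t\phi+(n-1)\sum_{y,z}\la_{yz}(t,\eta,\phi(t,\eta))
[\phi(t,\eta^{yz})-\phi(t,\eta)]+h(t,\eta,\phi(t,\eta)).
\]
A continuous function $\rho\ge1$ on $[t_0,T]\times\calP^{n-1}$, which may depend on
$n$, is called a \emph{weight} if
\[
\rho(t,\eta^{yz})\le C\rho(t,\eta),\qquad \E\rho(s,Y(s))\le C\rho(t,\eta)
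\quad(s\ge t),
\]
whenever $Y$ is a chain with one of the generators $\calL^{n,x}$ and $Y(t)=\eta$.
Put $\|\phi(t)\|_\rho=\max_\eta|\phi(t,\eta)|/\rho(t,\eta)$.

\begin{lemma}\label{lem:stab}
Let $\rho$ be a weight and let $\phi$ be $L$-Lipschitz in $\eta$. Then
\[
\sup_{t_0\le t\le T}\|(V^n-\phi)(t)\|_\rho\le
C\Big(\|g-\phi(T)\|_\rho+\int_{t_0}^T\|R^n\phi(s)\|_\rho\,ds+\frac1n\Big),
\]
where $C$ depends on $\phi$ only through $L$. The Lipschitz continuity of $H$ in
$\eta$ and Assumption \ref{as:U} are not needed here.
\end{lemma}

\begin{proof}
The function $W=V^n-\phi$ satisfies
\begin{align*}
-(\partial_t+\calL^{n,x}_t)W_x={}&(R^n\phi)_x+h_x(t,\eta,V^n)-h_x(t,\eta,\phi)\\
&+(n-1)\sum_{y,z}\big[\la^{n,x}_{yz}-\la_{yz}(t,\eta,\phi)\big]
[\phi_x(t,\eta^{yz})-\phi_x(t,\eta)].
\end{align*}
By \eqref{eq:rates}, the first bracket in the sum is bounded by
$C(|W(t,\eta^{yx})|+1/n)$. The second is bounded by $\sqrt2L/(n-1)$. Hence
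\[
|(\partial_t+\calL^{n,x}_t)W_x|\le
C\rho\,\big(\|W(t)\|_\rho+\|R^n\phi(t)\|_\rho+1/n\big).
\]
For each $x$, apply Dynkin's formula to $W_x$ and the chain generated by
$\calL^{n,x}$. Since $\rho$ is a weight,
\[
\|W(t)\|_\rho\le C\|W(T)\|_\rho+
C\int_t^T\big(\|W(s)\|_\rho+\|R^n\phi(s)\|_\rho+1/n\big)ds .
\]
Gr\"onwall's inequality finishes the proof.
\end{proof}

\begin{theorem}\label{thm:value}
We have $|V^n-U|\le Cn^{-1/2}$ on $[0,T]\times\calP^{n-1}$, and
$\rho^n(t,\eta)=1+n|\eta-\mu(t)|^2$ is a weight. If $U(t,\cdot)$ is differentiable
at $\mu(t)$ for almost every $t$, then
\begin{equation}\label{eq:littleo}
\sqrt n\,\sup_t\|(V^n-U)(t)\|_{\rho^n}\to0 .
\end{equation}
\end{theorem}

\begin{proof}
Take $\eps=\delta/\sqrt n$ with $0<\delta\le1/2$. By Taylor's formula and Lemma
\ref{lem:smooth}, for every affine $\ell$,
\begin{equation}\label{eq:res}
|R^nU^\eps(t,\eta)|\le\frac{C\delta}{\sqrt n}+\frac C{\delta^2}
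\sup_{|\eta'-\eta|\le4/\sqrt n}|U(t,\eta')-\ell(\eta')| .
\end{equation}
The choice $\ell\equiv U(t,\eta)$ gives $\sqrt n|R^nU^\eps|\le C\delta^{-2}$. The
first claim follows from Lemma \ref{lem:stab} with $\rho=1$ and $\delta=1/2$. In
particular,
\begin{equation}\label{eq:calm}
|V^n(t,\eta)-u(t)|\le C\big(n^{-1/2}+|\eta-\mu(t)|\big).
\end{equation}
By \eqref{eq:rates} and \eqref{eq:calm}, both $\tilde\la=\la^{n,x}$ and
$\tilde\la=\la^n$ satisfy
\begin{equation}\label{eq:calmrates}
|\tilde\la_{yz}(t,\eta)-\la_{yz}(t,\mu(t),u(t))|\le
C\big(n^{-1/2}+|\eta-\mu(t)|\big).
\end{equation}
Therefore
\[
(\partial_t+\calL^{n,x}_t)\rho^n=2n(\eta-\mu)\cdot\sum_{y,z}
\big[\la^{n,x}_{yz}-\la_{yz}(t,\mu,u)\big]e_{yz}
+\frac{2n}{n-1}\sum_{y,z}\la^{n,x}_{yz}\le C\rho^n .
\]
Also $\rho^n(t,\eta^{yz})\le9\rho^n(t,\eta)$. So $\rho^n$ is a weight.

Suppose that $U(t,\cdot)$ is differentiable at $\mu(t)$, and let $\ell$ be its first
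order expansion there. For fixed $R$, the supremum in \eqref{eq:res} is
$o(n^{-1/2})$ uniformly over $\sqrt n|\eta-\mu(t)|\le R$. For all other $\eta$ we
have $\sqrt n|R^nU^\eps|/\rho^n\le C\delta^{-2}R^{-2}$. Letting $R\to\infty$ gives
$\limsup_n\sqrt n\|R^nU^\eps(t)\|_{\rho^n}\le C\delta$. By the reverse Fatou lemma
and Lemma \ref{lem:stab}, the upper limit in \eqref{eq:littleo} is at most $C\delta$.
Now let $\delta\to0$.
\end{proof}

\subsection{Fluctuations for almost every initial distribution}

Recall that $\psi^n=\sqrt n(\mu^n-\mu)$. In the rest of Section \ref{sec:game} we
assume, as in \cite{BC}, that $\psi^n(0)\To\psi_0$. This holds, for instance, for
independent initial states of law $\mu_0$. Let $B$ be a $d$-dimensional Brownian
motion independent of $\psi_0$. The drift of $\psi^n$ is
\[
\beta^n(t,\xi)=\sqrt n\Big(\sum_{y,z}\la^n_{yz}(t,\eta)e_{yz}-\dot\mu(t)\Big),
\qquad\eta=\mu(t)+\xi/\sqrt n\in\calP^n .
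\]

\begin{proposition}\label{prop:limit}
Let $\bar\beta(t,\xi)$ be measurable and Lipschitz in $\xi$, with
$\bar\beta(\cdot,0)$ bounded. Suppose that, along some sequence of values of $n$,
\begin{equation}\label{eq:drift}
\int_0^t\beta^n(s,\xi^n(s))\,ds\to\int_0^t\bar\beta(s,\xi(s))\,ds,\qquad t\le T,
\end{equation}
whenever paths $\xi^n$ with $\mu+\xi^n/\sqrt n\in\calP^n$ converge uniformly to a
continuous path $\xi$. Then $\psi^n\To\psi$ along this sequence, where
$d\psi=\bar\beta(t,\psi)dt+\Sigma\,dB$ and $\psi(0)=\psi_0$.
\end{proposition}

\begin{proof}
By conditioning and Skorokhod's representation, we may take $\psi^n(0)$ deterministic
and convergent. Write
\[
\psi^n(t)=\psi^n(0)+\int_0^t\beta^n(s,\psi^n(s))\,ds+Z^n(t).
\]
The martingale $Z^n$ has jumps of size $\sqrt{2/n}$ and the bounded bracket
\[
\langle Z^n\rangle(t)=\int_0^t\sum_{y,z}\la^n_{yz}(s,\mu^n(s))\,e_{yz}e_{yz}^\top\,ds.
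\]
By \eqref{eq:calmrates}, $|\beta^n(s,\xi)|\le C(1+|\xi|)$. The inequalities of
Gr\"onwall and Doob give $\sup_n\E\sup_t|\psi^n(t)|^2<\infty$. Using
\eqref{eq:calmrates} again, $\langle Z^n\rangle(t)\to\int_0^t\Gamma\,ds$ in
probability. Since the jumps tend to zero uniformly, the martingale central limit
theorem \cite[Theorem 7.1.4]{EK} gives $Z^n\To\int\Sigma\,dB$.

The Lipschitz constants of the drift terms are bounded in probability. Hence
$(\psi^n,Z^n)$ is tight and its limits are continuous. Realize a convergent
subsequence with almost sure uniform convergence. By \eqref{eq:drift} the limit
solves the stated equation, whose solution is pathwise unique.
\end{proof}

Call $\mu_0$ \emph{regular} if $U(t,\cdot)$ and $\beta(t,\cdot)$ are differentiable
at $\mu(t)$ for almost every $t$.

\begin{theorem}\label{thm:ae}
Under Assumptions \ref{as:data} and \ref{as:U}, almost every $\mu_0\in\calP$ is
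regular. For every regular $\mu_0$ we have $\psi^n\To\psi$, where
\begin{equation}\label{eq:OU}
d\psi(t)=D\beta(t,\mu(t))\,\psi(t)\,dt+\Sigma(t)\,dB(t),\qquad\psi(0)=\psi_0 .
\end{equation}
\end{theorem}

\begin{proof}
Let $N_t$ consist of the boundary of $\calP$ and the points where $U(t,\cdot)$ or
$\beta(t,\cdot)$ is not differentiable. The set $\{(t,\eta):\eta\in N_t\}$ is Borel,
and each $N_t$ is null by Rademacher's theorem. Since $\beta$ is Lipschitz, the flow
$\Phi_t:\mu_0\mapsto\mu(t)$ satisfies
$|\Phi_t(\eta)-\Phi_t(\eta')|\ge e^{-Ct}|\eta-\eta'|$. Hence $\Phi_t^{-1}(N_t)$ is
null for every $t$. Fubini's theorem gives the first claim.

Let $\mu_0$ be regular, and let $\xi^n\to\xi$ as in Proposition \ref{prop:limit}. By
\eqref{eq:rates} and \eqref{eq:littleo},
\[
\beta^n(t,\xi^n(t))=\sqrt n\big[\beta(t,\mu(t)+\xi^n(t)/\sqrt n)-\beta(t,\mu(t))\big]
+o(1).
\]
This is bounded and tends to $D\beta(t,\mu(t))\xi(t)$ for almost every $t$. So
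\eqref{eq:drift} holds.
\end{proof}

\begin{remark}
If $U$ and $a^*$ are differentiable, every $\mu_0$ is regular, and \eqref{eq:OU} is
the equation of \cite[Section 2.5]{BC}. The Lipschitz continuity of $H$ in $\eta$ is
not listed in the abstract hypotheses of that theorem, but it follows from the
conditions on the costs in both \cite{BC} and \cite{CP}.
\end{remark}

\subsection{Fluctuations for every initial distribution}\label{sec:tangent}

Fix any $\mu_0\in\calP$. For $(\xi,v)\in\calM\times\R^d$, rescale the data by
\begin{align*}
b^n(t,\xi,v)&=\sqrt n\big[b(t,\mu(t)+\xi/\sqrt n,u(t)+v/\sqrt n)-b(t,\mu(t),u(t))\big],\\
g^n(\xi)&=\sqrt n\big[g(\mu(T)+\xi/\sqrt n)-g(\mu(T))\big],
\end{align*}
and define $h^n$ like $b^n$. These functions vanish at the origin and are Lipschitz
uniformly in $n$. Let $\calN$ be an infinite set of integers. A triple
$(\bar b,\bar h,\bar g)$ of measurable functions, Lipschitz in $(\xi,v)$ and
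vanishing at the origin, is a \emph{tangent along $\calN$} if for each $(\xi,v)$, as
$n\to\infty$ in $\calN$,
\[
g^n(\xi)\to\bar g(\xi),\qquad
(b^n,h^n)(\cdot,\xi,v)\to(\bar b,\bar h)(\cdot,\xi,v)\quad\text{weakly in }L^2(0,T).
\]
The \emph{tangent master equation} is the system
\begin{equation}\tag{TME}\label{TME}
\partial_tw+\tfrac12\tr(\Gamma(t)D^2w)+Dw\,\bar b(t,\xi,w)+\bar h(t,\xi,w)=0,\qquad
w(T,\cdot)=\bar g .
\end{equation}
It is posed on the cones
$\calK_t=\{\xi\in\calM:\xi_x\ge0\text{ whenever }\mu_x(t)=0\}$, which contain
$\sqrt n(\calP-\mu(t))$.

As in \cite{BLL}, we define solutions through the Feynman--Kac formula. Let $\calW$
be the class of measurable $w:[t_0,T]\times\calM\to\R^d$ that are Lipschitz in $\xi$
and have $w(\cdot,0)$ bounded. For $w\in\calW$, solve
\begin{equation}\label{eq:SDE}
d\psi(s)=\bar b\big(s,\psi(s),w(s,\psi(s))\big)ds+\Sigma(s)\,dB(s)
\end{equation}
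from $\psi(t)=\xi$, and put
\[
\calT w(t,\xi)=\E\Big[\bar g(\psi(T))+
\int_t^T\bar h\big(s,\psi(s),w(s,\psi(s))\big)ds\Big].
\]
A \emph{solution} of \eqref{TME} on $[t_0,T]$ is a continuous $w\in\calW$ such that
$w(t,\xi)=\calT w(t,\xi)$ for all $t\in[t_0,T]$ and $\xi\in\calK_t$.

\begin{assumption}\label{as:alt}
At least one of the following holds.
\begin{enumerate}
\item (nondegeneracy) $\Gamma(t)$ is positive definite on $\calM$ for every
$t\in[0,T]$.
\item (monotonicity) Let $\delta$ denote the difference between the values at two
points of $\calP\times[-M,M]^d$, at the same time $t$. Then
\begin{equation}\label{eq:mono}
\delta\eta\cdot\delta g\ge0,\qquad
Q:=\delta\eta\cdot\delta h-\delta u\cdot\delta b\ge0,\qquad
|\delta b|^2\le C(|\delta\eta|^2+Q).
\end{equation}
\end{enumerate}
\end{assumption}

The first alternative holds when the rates are bounded away from zero, as they are
in \cite{BC,CP}. Indeed, some $\mu_y(t)$ is positive, and the vectors $e_{yz}$,
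$z\ne y$, span $\calM$. The second alternative is verified in Section
\ref{sec:suff}.

\begin{lemma}\label{lem:tangent}
Every infinite set of integers has an infinite subset along which a tangent exists.
Every tangent has the following properties.
\begin{enumerate}
\item[(i)] The weak convergence of $(b^n,h^n)$ remains true when $(\xi,v)$ is replaced
by a continuous path $(\xi(t),v(t))$.
\item[(ii)] For $w\in\calW$, a solution of \eqref{eq:SDE} with $\psi(t)\in\calK_t$
satisfies $\psi(s)\in\calK_s$ for $s\ge t$.
\item[(iii)] Under Assumption \ref{as:alt}.1, $\calK_t=\calM$ for $t>0$. Under
Assumption \ref{as:alt}.2, \eqref{eq:mono} holds for $\bar g$ on $\calK_T$, and for
$(\bar b,\bar h)$ on $\calK_t\times\R^d$ for almost every $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use a diagonal argument on a countable dense set of points $(\xi,v)$. The Lipschitz
bounds pass to the weak limits for almost every $t$, so the limits extend to a
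tangent. For (i), approximate the path uniformly by step functions.

Suppose that $\mu_x(s)=0$ with $s>0$. Since $\dot\mu_x\ge-C\mu_x$, we have $\mu_x=0$
on $[0,s]$. Along $(\mu,u)$ on this interval, all the $\la_{xz}$ vanish and
$\sum_y\la_{yx}=\dot\mu_x=0$. So row $x$ of $\Gamma$ and row $x$ of $\Sigma$ vanish.
This is impossible under Assumption \ref{as:alt}.1. In general, \eqref{eq:inward}
gives $b^n_x\ge0$ on $[0,s]$ when $\xi_x\le0$, and the same then holds for
$\bar b_x$ at almost every time. Thus $\psi_x$ is absolutely continuous up to time
$s$ and cannot decrease while it is negative. This proves (ii) and the first part of
(iii).

Finally, at two given points of $\calK_t\times\R^d$ the rescaled data satisfy
\eqref{eq:mono} for all large $n$. These constraints are closed and convex in
$(\delta b,\delta h,\delta g)$. By Mazur's lemma they hold in the limit for almost
every $t$. There are finitely many distinct cones, so a countable dense set of pairs
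of points suffices.
\end{proof}

\begin{theorem}\label{thm:all}
Let $\mu_0\in\calP$ and let Assumptions \ref{as:data}--\ref{as:alt} hold. For every
tangent along a set $\calN$, \eqref{TME} has a solution $w$ on $[0,T]$, unique on the
cones $\calK_t$. As $n\to\infty$ in $\calN$,
\begin{equation}\label{eq:expansion}
\sup_{t,\ \eta\in\calP^{n-1}}
\frac{\big|\sqrt n\,(V^n(t,\eta)-u(t))-w\big(t,\sqrt n(\eta-\mu(t))\big)\big|}
{1+n|\eta-\mu(t)|^2}\to0,
\end{equation}
and $\psi^n\To\psi$, where $\psi$ solves \eqref{eq:SDE} with $\psi(0)=\psi_0$.

Consequently, the limit points of $(\psi^n)$ are exactly the diffusions obtained in
this way from the tangents. The whole sequence converges if $b$ and $h$ have
one-sided directional derivatives at $(\mu(t),u(t))$ for almost every $t$, and $g$
has them at $\mu(T)$.
\end{theorem}

\begin{proof}
{\bf Expansion of the values.} We first prove \eqref{eq:expansion} on any interval
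$[t_0,T]$ on which a solution $w$ exists. Constants in this step may depend on $w$.
Put $\bar\beta(t,\xi)=\bar b(t,\xi,w(t,\xi))$ and
$\bar\theta(t,\xi)=\bar h(t,\xi,w(t,\xi))$. Mollify $\bar\beta,\bar\theta,\bar g$ in
$\xi$ at scale $\eps$, and define $w^\eps$ by the Feynman--Kac formula with the
mollified drift, running term, and terminal term.

The noise is additive, so the derivatives of the flow with respect to its starting
point have deterministic bounds. Hence $w^\eps$ has bounded continuous
$\xi$-derivatives of every positive order, and $|Dw^\eps|\le C$. Gr\"onwall's
inequality gives $|w^\eps-\calT w|\le C\eps$, so $|w^\eps-w|\le C\eps$ on $\calK_t$.
Moreover, in time-integrated form,
\begin{equation}\label{eq:linear}
\partial_tw^\eps+\tfrac12\tr(\Gamma D^2w^\eps)+Dw^\eps\bar\beta^\eps+\bar\theta^\eps=0,
\qquad w^\eps(T,\cdot)=\bar g^\eps .
\end{equation}
For coefficients continuous in $t$ this is the backward Kolmogorov equation. The
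measurable case follows by mollifying in $t$ and using the bounds on the derivatives.

Since the data converge only weakly in time, we need a corrector. Let
\[
r^n(t,\xi)=Dw^\eps(t,\xi)\,(b^n-\bar b)(t,\xi,w(t,\xi))+(h^n-\bar h)(t,\xi,w(t,\xi)).
\]
Uniformly in $n$ and $t$, we have $|r^n|\le C(1+|\xi|)$, and $r^n$ is Lipschitz in
$\xi$ on bounded sets. Choose finitely many smooth functions $\chi_i\ge0$, supported
near points $\xi_i$, with $\sum_i\chi_i\le1$ and with equality on a large ball. If
the ball is large enough and the supports are small enough, then for all $n,t,\xi$,
\begin{equation}\label{eq:partition}
\Big|r^n(t,\xi)-\sum_i\chi_i(\xi)r^n(t,\xi_i)\Big|\le\eps(1+|\xi|^2).
\end{equation}
Set $c^n(t,\xi)=\sum_i\chi_i(\xi)\int_t^Tr^n(s,\xi_i)\,ds$. The integrals tend to
zero by Lemma \ref{lem:tangent}(i), uniformly in $t$ because they are equicontinuous.
So $c^n$ and each of its $\xi$-derivatives tend to zero uniformly.

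Put $\tilde w=w^\eps+c^n$ and use the test function
\[
\phi^n(t,\eta)=u(t)+n^{-1/2}\tilde w(t,\xi),\qquad
\xi=\sqrt n(\eta-\mu(t))\in\calK_t .
\]
For large $n$ it is $C$-Lipschitz in $\eta$. Below, $o(1)$ is uniform in $(t,\eta)$
for fixed $\eps$. By \eqref{eq:MFG} and Taylor's formula,
\begin{gather*}
\partial_t\phi^n=-h(t,\mu,u)-D\tilde w\,b(t,\mu,u)+n^{-1/2}\partial_t\tilde w,\\
(n-1)[\phi^n(t,\eta^{yz})-\phi^n(t,\eta)]=D\tilde w\,e_{yz}
+n^{-1/2}\big(\tfrac12D^2\tilde w[e_{yz},e_{yz}]+o(1)\big).
\end{gather*}
Also $|\la_{yz}(t,\eta,\phi^n)-\la_{yz}(t,\mu,u)|\le C(1+|\xi|)/\sqrt n$. Therefore
\begin{align*}
\sqrt n\,R^n\phi^n&=\partial_t\tilde w+\tfrac12\tr(\Gamma D^2\tilde w)
+D\tilde w\,b^n(t,\xi,\tilde w)+h^n(t,\xi,\tilde w)+o(1)(1+|\xi|)\\
&=\partial_tc^n+r^n+O(\eps)+o(1)(1+|\xi|),
\end{align*}
where the second line uses \eqref{eq:linear} and $|w^\eps-w|\le C\eps$. By
\eqref{eq:partition}, $\sqrt n\|R^n\phi^n(t)\|_{\rho^n}\le C\eps+o(1)$. At time $T$ we
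have $\sqrt n(g-\phi^n)=g^n(\xi)-\bar g^\eps(\xi)$. Its weighted norm is also at most
$C\eps+o(1)$, since $g^n\to\bar g$ locally uniformly with uniform linear growth.
Apply Lemma \ref{lem:stab}, let $n\to\infty$, and then let $\eps\to0$. This proves
\eqref{eq:expansion} on $[t_0,T]$.

\medskip
{\bf Existence and uniqueness.} Uniqueness follows from Lemma \ref{lem:app}(i). Under
Assumption \ref{as:alt}.2, existence follows from Lemmas \ref{lem:tangent}(iii) and
\ref{lem:app}(iii).

Suppose that Assumption \ref{as:alt}.1 holds, and let $w$ be a solution on $[t_0,T]$
with $t_0>0$. By Lemma \ref{lem:app}(ii), it suffices to bound its Lipschitz constant
independently of $t_0$. Constants now do not depend on $w$ or $t_0$. The first step,
the bound $|V^n-U|\le Cn^{-1/2}$, and the Lipschitz continuity of $U$ give
\[
|w(t,\xi)-w(t,\xi')|\le C(1+|\xi-\xi'|),\qquad\xi,\xi'\in\calM .
\]
The same bound follows for $\bar\beta^\eps$ and $\bar\theta^\eps$. Let
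$L(t)=\sup_\xi|Dw^\eps(t,\xi)|$, which is a bounded function. Fix $(t,\xi)$, let
$\dot X=\bar\beta^\eps(s,X)$ with $X(t)=\xi$, and let $Z(s)=\int_t^s\Sigma\,dB$.
It\^o's formula for $w^\eps(s,X(s)+\zeta+Z(s))$ and \eqref{eq:linear} give
\[
w^\eps(t,\xi+\zeta)=\E\bar g^\eps(X(T)+\zeta+Z(T))
+\int_t^T\big[\bar\theta^\eps(s,X(s))+\E k_s(\zeta+Z(s))\big]ds,
\]
where, with $X=X(s)$,
\[
k_s(\zeta)=Dw^\eps(s,X+\zeta)[\bar\beta^\eps(s,X+\zeta)-\bar\beta^\eps(s,X)]
+\bar\theta^\eps(s,X+\zeta)-\bar\theta^\eps(s,X).
\]
Thus $|k_s(\zeta)|\le C(1+L(s))(1+|\zeta|)$. Since $\Gamma$ is continuous, the
covariance of $Z(s)$ on $\calM$ lies between $(s-t)/C$ and $C(s-t)$. Differentiate at
$\zeta=0$, putting the derivative on the Gaussian density in the last term. We get
\[
L(t)\le C+C\int_t^T\frac{1+L(s)}{\sqrt{s-t}}\,ds .
\]
Iterating once and applying Gr\"onwall's inequality gives $L\le C$. Let $\eps\to0$.

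\medskip
{\bf Fluctuations.} Let $\xi^n\to\xi$ as in Proposition \ref{prop:limit}. By
\eqref{eq:rates} and \eqref{eq:expansion}, uniformly in $t$,
\[
\beta^n(t,\xi^n(t))=b^n\big(t,\xi(t),w(t,\xi(t))\big)+o(1).
\]
Lemma \ref{lem:tangent}(i) gives \eqref{eq:drift}, so $\psi^n\To\psi$ along $\calN$.
Every subsequence has a further subsequence with a tangent, so there are no other
limit points. If the directional derivatives exist, they give a tangent along the
whole sequence.
\end{proof}

\section{Sufficient conditions for Theorems \ref{thm:ae} and \ref{thm:all}}
\label{sec:suff}

The following conditions involve no derivative of the data and no lower bound on the
rates. The proof that they suffice uses the duality computation of Lasry and Lions
\cite{LL}, as do \cite{GMS,BC,CP}.

\begin{assumption}\label{as:suff}\leavevmode
\begin{enumerate}
\item (control set) Each $A_x$ is nonempty, closed, and convex.
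\item (separation and convexity) $f=f_1(x,a)+f_2(t,x,\eta)$, where
$f_1(x,a)-\frac c2|a|^2$ is continuous and convex on $A_x$ for some $c>0$.
\item (monotonicity) $f_2$ and $g$ are continuous, and for all $t,\eta,\eta'$,
\[
\sum_x(\eta_x-\eta'_x)(f_2(t,x,\eta)-f_2(t,x,\eta'))\ge0,\qquad
(\eta-\eta')\cdot(g(\eta)-g(\eta'))\ge0 .
\]
\item (Lipschitz continuity) $f_2$ and $g$ are Lipschitz in $\eta$.
\end{enumerate}
\end{assumption}

\begin{theorem}\label{thm:suff}
Under parts 1--3 of Assumption \ref{as:suff}, system \eqref{eq:MFG} has at most one
solution. Under parts 1--4, Assumptions \ref{as:data}--\ref{as:alt} hold for every $T$
and every $\mu_0$.
\end{theorem}

\begin{proof}
Write $H=H_1(x,p)+f_2$. By strong convexity there is a unique minimizer $a^*(x,p)$,
and
\begin{equation}\label{eq:gap}
f_1(x,a)+a\cdot p-H_1(x,p)\ge\tfrac c2|a-a^*(x,p)|^2,\qquad a\in A_x .
\end{equation}
Adding two such inequalities shows that $a^*$ is $1/c$-Lipschitz. The function $H_1$
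is finite and concave, hence locally Lipschitz. With part 4 this gives Assumption
\ref{as:data}.

Given $(\eta,u)$ and $(\eta',u')$, put $p^x=\Delta_xu$ and $a^x=a^*(x,p^x)$, and
likewise with primes. Then $\delta u\cdot b(t,\eta,u)=\sum_x\eta_xa^x\cdot(p^x-p'^x)$.
Hence
\begin{align*}
Q=\delta\eta\cdot\delta f_2&+\sum_x\eta_x[f_1(x,a^x)+a^x\cdot p'^x-H_1(x,p'^x)]\\
&+\sum_x\eta'_x[f_1(x,a'^x)+a'^x\cdot p^x-H_1(x,p^x)].
\end{align*}
By part 3 and \eqref{eq:gap}, $Q\ge\frac c2\sum_x\eta_x|a^x-a'^x|^2$. For bounded
$u,u'$ we also have $|\delta b|\le C|\delta\eta|+C\sum_x\eta_x|a^x-a'^x|$. Jensen's
inequality gives \eqref{eq:mono}, without using part 4. For two solutions of
\eqref{eq:MFG} we get $\int_0^TQ\,dt=-\delta\mu(T)\cdot\delta g\le0$. So $Q=0$ and
$|\delta\dot\mu|\le C|\delta\mu|$. Thus $\delta\mu=0$, and then $\delta u=0$.

It remains to construct $U$. Take $M>M_0$ and apply Lemma \ref{lem:app} to $(b,h,g)$
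with $\Sigma=0$ and $\calK_t=\calP$, after translating the hyperplane to $\calM$. The
simplex is invariant by \eqref{eq:inward}. Along a characteristic, any solution
satisfies $-\dot u=h$, so $|u_x|\le M_0$ by the maximum argument of Section
\ref{sec:model}. Lemma \ref{lem:app}(iii) therefore gives a function $U$, Lipschitz in
$\eta$, such that along the characteristic with $\mu(t)=\eta$,
\[
U(t,\eta)=U(s,\mu(s))+\int_t^sh\big(r,\mu(r),U(r,\mu(r))\big)dr .
\]
This identity shows that $U$ is Lipschitz in $t$. Differentiating it at $s=t$ gives
\eqref{ME} at every interior point of differentiability of $U$.
\end{proof}

\section{Non-Gaussian limits and sharpness of Theorem \ref{thm:ae}}\label{sec:sharp}

Non-Gaussian limits already occur with a quadratic control cost and a linear
coupling.

\begin{example}
Let $d=2$, $A_x=[0,\infty)$, and $f=a^2/2$. Let $\mu_0=(q,1-q)$ with
$q\notin\{0,\frac12,1\}$, let $g(\eta)=\eta-\mu_0$, and take independent initial
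states of law $\mu_0$. Here $a^*=p^-$, $\mu\equiv\mu_0$, $u\equiv0$, $\Sigma=0$, and
$\bar h=0$. Along \eqref{eq:SDE}, the difference $\zeta=w_1-w_2$ is constant and
equals $2\psi_1(T)$, while $\dot\psi_1=-q\zeta^++(1-q)\zeta^-$. So the limit in
Theorem \ref{thm:all} satisfies
\[
\psi_1(T)=\frac{\psi_1(0)^+}{1+2qT}-\frac{\psi_1(0)^-}{1+2(1-q)T},
\]
which is not Gaussian.
\end{example}

In the remaining examples the states are $+$ and $-$. Put $m=\eta_+-\eta_-$ and
$z=u_+-u_-$. For functions $F$ and $G$ that are continuous and nondecreasing in $m$,
take
\begin{equation}\label{eq:two}
A_\pm=[\tfrac18,\tfrac78],\qquad
f(t,\pm,\eta,a)=(a-\tfrac12)^2\pm\tfrac12F(t,m),\qquad g_\pm=\pm\tfrac12G(m).
\end{equation}
Parts 1--3 of Assumption \ref{as:suff} hold. For $|p|\le3/4$ we have $a^*=(1-p)/2$
and $H_1=p/2-p^2/4$. So, as long as $|z|<3/4$, system \eqref{eq:MFG} reduces to
\begin{equation}\label{eq:mz}
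\dot m=-m-z,\qquad\dot z=z-F(t,m),\qquad z(T)=G(m(T)).
\end{equation}
From now on $\xi$ and $\psi$ denote fluctuations of $m$, and $\zeta=w_+-w_-$. Suppose
that $F(t,\cdot)$ has a derivative $F'(t)$ at $m(t)$, and let $\bar G$ be a tangent of
$G$. With $\gamma=2(1+mz)>0$, equations \eqref{TME} and \eqref{eq:SDE} give
\begin{equation}\label{eq:scalar}
\begin{gathered}
\partial_t\zeta+\tfrac\gamma2\partial_\xi^2\zeta-(\xi+\zeta)\partial_\xi\zeta-\zeta
+F'(t)\xi=0,\qquad\zeta(T,\cdot)=\bar G,\\
d\psi=-(\psi+\zeta(t,\psi))\,dt+\sqrt\gamma\,dB .
\end{gathered}
\end{equation}
By Lemma \ref{lem:app}(i), this equation determines $\zeta$.

\begin{example}\label{ex:burgers}
Let $F=0$, $G(m)=m^+$, $m(0)=0$, and $\psi_0=0$. Then $m=z=0$ and $\gamma=2$. The
Cole--Hopf transformation gives $\zeta=-2\partial_\xi\log\Theta$, where
\[
\Theta(t,\xi)=\E\exp\Big(-\tfrac14\big[(e^{t-T}\xi+\sqrt{1-e^{2(t-T)}}\,Z)^+\big]^2\Big)
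\]
and $Z$ is standard normal. This $\zeta$ is Lipschitz, because Gaussian convolution
preserves the bounds $-\frac12\le\partial_\xi^2\log\Theta\le0$. Thus $\psi$ is the
Doob transform of an Ornstein--Uhlenbeck process by $\Theta$, and $\psi(T)$ has a
density proportional to
\[
\exp\Big(-\frac{\xi^2}{2(1-e^{-2T})}-\frac{(\xi^+)^2}4\Big).
\]
For $t<T$ we have $\zeta>0$ everywhere, whereas $U_+-U_-=0$ for $m\le0$. So the rate
$n^{-1/2}$ in Theorem \ref{thm:value} is optimal, and the feedback computed from $U$
would give the wrong limiting drift.
\end{example}

For a game \eqref{eq:two}, the equilibrium $\mu^n$ is well defined even when $F$ is
not Lipschitz. We then take for $\mu$ the solution of \eqref{eq:MFG}, which is
exhibited below and is unique by Theorem \ref{thm:suff}. Call $\mu_0$
\emph{exceptional} if $\psi^n$ fails to converge in law for every choice of the
initial states.

\begin{theorem}\label{thm:sharp}
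In each of the following cases there is a game \eqref{eq:two} with $G$ Lipschitz and
with the stated properties.
\begin{enumerate}
\item[(a)] Given a compact null set $N\subset\calP$: $F=0$, and every $\mu_0\in N$ is
exceptional.
\item[(b)] Given a continuous, strictly increasing, concave $\omega$ with
$\omega(0)=0$ and $\omega(r)/r\to\infty$ as $r\downarrow0$:
$|F(t,m)-F(t,m')|\le C\omega(|m-m'|)$, and every $\mu_0$ in a set of positive measure
is exceptional.
\item[(c)] Given $\alpha\in(0,1)$: $F(m)=\frac1{50}\operatorname{sgn}(m)|m|^\alpha$,
and every $\mu_0\in\calP$ is exceptional.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf A criterion.} Suppose that on a final time interval the conclusions of Theorem
\ref{thm:all} hold, $|z|<3/4$, and $F'(t)$ exists and is continuous. Suppose also
that $G$ has two different linear tangents $\bar G(\xi)=\sigma\xi$ at $m(T)$. Then
$\mu_0$ is exceptional.

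Indeed, if $\psi^n$ converges in law, then so does $\psi^n(t_1)$ for some $t_1<T$ in
that interval, and we can start the game at $t_1$. The solution of \eqref{eq:scalar}
is $\zeta=k(t)\xi$, where $\dot k=2k+k^2-F'$ and $k(T)=\sigma$. Since
$\sigma,F'\ge0$, the function $k$ stays nonnegative and bounded. We obtain two limit
points with the same positive diffusion coefficient and with different linear drifts
near $T$. Their laws differ, a contradiction.

\medskip
{\bf The terminal cost.} We use a classical construction, cf.\ \cite{Za}. Let
$K\subset\R$ be compact and null, and let $O_j$ be its open $\delta_j$-neighborhood.
Choose $\delta_j\downarrow0$, with $1/\delta_j$ an integer, so that $|O_1|\le1/100$
and $|O_{j+1}|\le\delta_j^3$. Let $G_K(r)$ be the measure of
$(-\infty,r]\cap\bigcup_{j\text{ odd}}(O_j\setminus O_{j+1})$. It is nondecreasing and
$1$-Lipschitz, with values in $[0,1/100]$. Put $n_j=\delta_j^{-4}$, and let
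$\sigma_j=1$ for odd $j$ and $\sigma_j=0$ for even $j$. For $r\in K$ and
$|\xi|<1/\delta_j$,
\[
\big|\sqrt{n_j}\,[G_K(r+\xi/\sqrt{n_j})-G_K(r)]-\sigma_j\xi\big|
\le\sqrt{n_j}\,|O_{j+1}|\le\delta_j .
\]
So $G_K$ has the two tangents $0$ and $\xi$ at every point of $K$.

\medskip
{\bf Part (a).} Let $T=1$, and identify $N$ with a set $K\subset[-1,1]$. The map
$r(m_0)=e^{-1}(m_0-\frac12G_K(m_0)\sinh1)$ is increasing and bi-Lipschitz. Define $G$
by $G(r(m_0))=\frac12G_K(m_0)$. With $r=r(m_0)$, the pair
\[
m(t)=re^{1-t}+G(r)\sinh(1-t),\qquad z(t)=G(r)e^{t-1}
\]
solves \eqref{eq:mz} from $m_0$. For $m_0\in K$, the function $G$ has tangents of
slopes $0$ and $e/(2-\sinh1)$ at $m(T)=r$. The criterion applies.

\medskip
{\bf Part (b).} We steer a set of positive measure into a null set. Define $l_j$ by
$l_0=1/100$ and $\omega(l_j)=2^{-j}\omega(l_0)$. Concavity gives $l_{j+1}\le l_j/2$,
and $2^jl_j=\omega(l_0)l_j/\omega(l_j)\to0$. Let $K\subset[0,l_0]$ be the Cantor set
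obtained by keeping, in each interval of length $l_j$, the two end intervals of length
$l_{j+1}$. It is null. Let $S$ be the distribution function of its uniform measure,
normalized to have total mass $1/10$. An interval of length $l\in(l_{j+1},l_j]$ meets
at most three intervals of generation $j$. Hence
$|S(r)-S(r')|\le C\omega(|r-r'|)$.

Take $T=2$, $G=G_K$, and $\varphi(t)=((1-t)^+)^3$, so that $\varphi''-\varphi\ge0$.
Set
\begin{align*}
m(t,r)&=re^{2-t}+G(r)\sinh(2-t)+\varphi(t)S(r),\\
z(t,r)&=G(r)e^{t-2}-(\varphi+\varphi')(t)S(r).
\end{align*}
Each $m(t,\cdot)$ is an increasing homeomorphism of $\R$ with a $1$-Lipschitz inverse.
So we may define $F$ by
\[
F(t,m(t,r))=(\varphi''-\varphi)(t)S(r).
\]
It is continuous and nondecreasing in $m$, has modulus $C\omega$, and vanishes for
$t\ge1$. Differentiation shows that $(m,z)(\cdot,r)$ solves \eqref{eq:mz}, and
$|z|<1/4$. The compact set $m(0,K)\subset[0,1/4]$ has measure at least $1/10$, because
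$m(0,\cdot)-S$ is nondecreasing and $dS$ is carried by $K$. The solutions starting in
this set end in $K$. On $[1,2]$ the data are Lipschitz, and $V^n$ on this interval
does not depend on the earlier data. The criterion applies.

\medskip
{\bf Part (c).} We steer all initial distributions to one point. Let
$v(m)=(m^2+2\int_0^mF)^{1/2}$, so that $|m|\le v(m)\le|m|+1/5$ on $[-1,1]$. Let
$T=2\int_0^1dm/v(m)$, which is finite since $\alpha<1$. From any $m_0$, move to $0$ at
speed $v(m)$ and wait there. Then move at speed $v(m)$ so as to reach $r=1/10$ at time
$T$. This path is $C^2$ and satisfies $\ddot m=m+F(m)$. With $z=-m-\dot m$ we have
$|z|\le2/5$. Take $G=G_{\{r\}}+\text{const}$ with $G(r)=-r-v(r)$. Then \eqref{eq:mz}
holds.

It remains to justify Theorem \ref{thm:all} on a short interval $[T-\tau,T]$.
Consider the modified game with the Lipschitz cost $F(\max(m,r/2))$, and let
$\tilde U$ solve its master equation. Its Hamiltonian differs from ours by a bounded
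function $q(\eta)$ that vanishes near $\mu(T)$. Choose $\tau$ so that $q=0$ within
distance $6\tau$ of $\mu(T)$. Let $\varrho(t,\eta)$ be the distance from $\eta$ to the
ball with center $\mu(T)$ and radius $2(t-T+2\tau)$. All drifts are bounded by $2$, so
this ball contains $\mu(t)$. By uniqueness, $(\mu,u)$ is also the MFG solution of the
modified game on $[T-\tau,T]$.

The gradient of $\varrho^2$ is $2$-Lipschitz and $\partial_t\varrho^2=-4\varrho$.
Hence $(\partial_t+\calL^{n,x}_t)\varrho^2\le C/n$. By Jensen's inequality,
$\rho=(1+n\varrho^2)^{1/2}$ is a weight for our game. Where $q\ne0$ we have
$\varrho\ge2\tau$, so $\|q\|_\rho\le Cn^{-1/2}$. The residuals of the two games differ
by $q$. Lemma \ref{lem:stab}, applied to $\tilde U^\eps$ with $\eps=1/(2\sqrt n)$,
gives
\[
|V^n-\tilde U|\le C\rho/\sqrt n\le C\big(n^{-1/2}+|\eta-\mu(t)|\big).
\]
So \eqref{eq:calm} holds on $[T-\tau,T]$. This bound is all that was used to show that
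$\rho^n$ is a weight and to prove Proposition \ref{prop:limit}. The two games have the
same tangents, so the modified game supplies $w$. In the proof of
\eqref{eq:expansion}, the additional residual $q$ is negligible because
$\|q\|_{\rho^n}\le C/n$. Thus the conclusions of Theorem \ref{thm:all} hold on
$[T-\tau,T]$, and the criterion applies.
\end{proof}

\begin{remark}
A concave modulus is either $O(r)$ or satisfies $\omega(r)/r\to\infty$. Thus, for
monotone games, a modulus of continuity of the costs guarantees the almost everywhere
central limit theorem if and only if it is Lipschitz. Part (b) uses a time-dependent
running cost. For time-independent costs we have proved sharpness only in the H\"older
scale. We also make no claim about non-regular initial distributions when both
alternatives of Assumption \ref{as:alt} fail.
\end{remark}

\appendix
\section{Technical lemma}

The fixed point argument below is the one in \cite{BLL}. We include it because our
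coefficients are only measurable in time and our domains vary. Let
$(\bar b,\bar h,\bar g)$ be any measurable data that are Lipschitz in $(\xi,v)$ and
bounded at the origin, and let $\Sigma(t)$ be bounded with range in $\calM$. Let
$\calK_t\subset\calM$ be nonempty closed convex sets with the invariance property of
Lemma \ref{lem:tangent}(ii). Define $\calT$ and solutions as in Section
\ref{sec:tangent}.

\begin{lemma}\label{lem:app}\leavevmode
\begin{enumerate}
\item[(i)] Two solutions on $[t_0,T]$ agree on the sets $\calK_t$.
\item[(ii)] Suppose that there is $\Lambda_0$ such that, for every $t_0>0$ and every
solution $w$ on $[t_0,T]$, the function $w(t_0,\cdot)$ is $\Lambda_0$-Lipschitz on
$\calK_{t_0}$. Then a solution exists on $[0,T]$.
\item[(iii)] Let $E\subset\R^d$ contain the values of all solutions on the sets
$\calK_t$. If \eqref{eq:mono} holds for $\bar g$ on $\calK_T$, and for
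$(\bar b,\bar h)$ on $\calK_t\times E$ for almost every $t$, then the hypothesis of
(ii) holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w,w'\in\calW$ be $\Lambda$-Lipschitz, and let $\psi$ solve \eqref{eq:SDE} for $w$
from $\psi(t)=\xi$. Gr\"onwall's inequality gives
\begin{equation}\label{eq:contraction}
|\calT w-\calT w'|(t,\xi)\le C_\Lambda\int_t^T\E|w-w'|(s,\psi(s))\,ds .
\end{equation}
Part (i) follows by applying Gr\"onwall's inequality to
$\sup_{s\ge t,\,\xi\in\calK_s}|w-w'|(s,\xi)/(1+|\xi|)$.

For (ii), put $\Lambda=2\Lip(\bar g)+1$ and $q=1+|\bar g(0)|$. On
$[T-\tau,T]\times\calM$, consider the $\Lambda$-Lipschitz functions in $\calW$ with
$|w(t,0)|\le2q$. They form a complete set for the norm $\sup|w|/(q+|\xi|)$. For such
$w$, solutions $\psi,\psi'$ of \eqref{eq:SDE} started at $\xi,\xi'$ satisfy
\[
|\psi(s)-\psi'(s)|\le e^{C\tau}|\xi-\xi'|,\qquad
\E|\psi(s)-\xi|\le C\sqrt\tau\,(q+|\xi|),
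\]
where $C$ depends on $\bar g$ only through $\Lambda$. Hence
$\Lip(\calT w)\le e^{C\tau}(\Lip(\bar g)+C\tau)$ and
$|\calT w(t,0)|\le q+C\sqrt\tau q$. For small $\tau$, the map $\calT$ preserves the
set, and it is a contraction by \eqref{eq:contraction}. The length $\tau$ depends on
$\bar g$ only through a bound on $\Lip(\bar g)$.

Given a solution on $[t_0,T]$, repeat this construction with terminal time $t_0$. As
terminal function, use $w(t_0,\cdot)$ composed with the projection onto $\calK_{t_0}$.
By invariance and the Markov property, the glued function satisfies $w=\calT w$ on the
sets $\calK_t$. Applying $\calT$ once makes it continuous without changing it on these
sets. The step length depends only on $\Lambda_0$ and the fixed data, so finitely many
steps reach time $0$.

For (iii), let $\psi,\psi'$ solve \eqref{eq:SDE} from $\xi,\xi'\in\calK_{t_0}$ with the
same noise. Put $v(s)=w(s,\psi(s))$ and $v'(s)=w(s,\psi'(s))$. By the Markov property,
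\[
\delta v(s)=\E\Big[\delta\bar g+\int_s^T\delta\bar h\,dr\,\Big|\,\mathcal F_s\Big],
\]
where $(\mathcal F_s)$ is the filtration of $B$. The difference $\delta\psi$ is
absolutely continuous, so integration by parts gives
\[
\E\int_{t_0}^TQ\,ds=\delta\xi\cdot\delta v(t_0)-\E[\delta\psi(T)\cdot\delta\bar g]
\le|\delta\xi|\,|\delta v(t_0)| .
\]
Apply Gr\"onwall's inequality backward to $\E|\delta v|^2$, and forward to
$\E|\delta\psi|^2$ using \eqref{eq:mono}. We obtain
\[
|\delta v(t_0)|^2\le C\sup_s\E|\delta\psi(s)|^2
\le C\big(|\delta\xi|^2+|\delta\xi|\,|\delta v(t_0)|\big),
\]
with $C$ independent of $w$ and $t_0$. Thus $|\delta v(t_0)|\le C|\delta\xi|$.
\end{proof}

\end{document}
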